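\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
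\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Grothendieck Duality for Wild Deligne-Mumford Stacks\\
over a Ring of Cohomology Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The derived push-forward along a wild morphism of Deligne-Mumford stacks has no
right adjoint, even on bounded below complexes. We prove that it acquires one, on
the bounded below and on the unbounded derived category, when it is made to take
values in modules over a polynomial ring of cohomology operators. The least
number of operators is the largest $p$-rank of a stabilizer. Serre duality then
holds for the ordinary cohomology of every smooth proper Deligne-Mumford stack,
with the polynomial ring in place of the ground field. The existence theorem
covers all stacks with quasi-finite separated diagonal whose stabilizers do not
contain $\alpha_p$. A gerbe over an elliptic curve shows that the condition on
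$\alpha_p$ cannot be dropped, whatever ring of operators is allowed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Overview}

Let $f\colon\XX\to\YY$ be a separated morphism of quasi-compact algebraic stacks
with affine diagonal. The main theorems of Nironi \cite[Thm 1.16, 2.22]{Ni} assert
that $Rf_*\colon D^+(\XX)\to D^+(\YY)$ has a right adjoint, and that on a smooth
proper Deligne-Mumford stack this adjoint is given by the canonical bundle. Both
statements require $f$ to be tame (Example \ref{ex:fail}), and the later
treatments of separated morphisms in \cite{Ne,HP} are confined to that case. In
this paper we remove tameness while keeping the usual derived category of $\XX$,
the usual cohomology and the canonical bundle. What has to change is the target.
Classes $\zeta_i\in H^{d_i}(\XX,\OO_\XX)$ of positive even degree, $1\le i\le r$,
make $Rf_*F$ a dg module $Rf_{\zeta*}F$ over $\OO_\YY[t_1,\dots,t_r]$, and we look
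for a right adjoint of $Rf_{\zeta*}$.

The first section is about existence, and uses no noetherian or properness
hypothesis. For $f$ with quasi-finite separated diagonal, which includes every
morphism above, we prove that the adjoint exists if and only if the cohomology
ring of each stabilizer of $f$ is finite over the $\zeta_i$ (Theorems
\ref{thm:adj} and \ref{thm:crit}). For $r=0$ this says that Nironi's existence
statement holds exactly for tame morphisms. Our main result is Theorem
\ref{thm:main}. If $\XX$ is Deligne-Mumford with separated diagonal, or more
generally has quasi-finite separated diagonal and no $\alpha_p$ in its
stabilizers, then such classes exist globally, and their least number is the
largest $p$-rank of a stabilizer of $f$.

In the second section $f$ is proper. We prove that the total cohomology of a
coherent sheaf is finitely generated over the operators and that the adjoint
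commutes with flat base change, and we compute the dualizing complex. For $\XX$
a smooth proper Deligne-Mumford stack of relative dimension $n$ over a noetherian
ring $R$ we obtain (Theorem \ref{thm:serre})
\[
R\Hom_\XX(F,\omega_\XX)[n+a]\;\cong\;R\Hom_{R[t]}\bigl(R\Gamma(\XX,F),R[t]\bigr),
\qquad a=\sum_i(d_i-1),
\]
for every $F\in D(\XX)$. In the tame case one can take $r=0$, and this is Serre
duality. For the classifying stack of a finite group over a field it is the
duality of Benson and Carlson \cite{BC}.

In the last section we determine the sheaves on a wild stack for which classical
Serre duality survives, and prove a functional equation that replaces it for the
others. We then disprove the extension of the main theorem to all separated
morphisms. There is a smooth proper stack with stabilizers $\alpha_p$ for which no
lift of $R\Gamma$ to modules over a dg ring has a right adjoint on $D^+$ (Theorem
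\ref{thm:alpha}).

\section{Foundation of duality for wild stacks}

\subsection{History}

Nironi adapts to stacks the argument of Deligne \cite[Appendix]{RD}. That argument
produces a bounded below complex when $f_*$ has finite cohomological dimension,
and without this hypothesis its conclusion fails.

\begin{ex}\label{ex:fail}
Let $k$ have characteristic $p$ and let $f\colon B(\Z/p)\to\Spec k$. A right
adjoint $f^!$ of $Rf_*$ on $D^+$ would satisfy
$\Hom(\OO[i],f^!k)=H^i(\Z/p,k)^\vee\neq0$ for all $i\ge0$. This is impossible
for a bounded below complex $f^!k$.
\end{ex}

Hall and Rydh \cite[Thm 4.14]{HR} construct the adjoint for concentrated
morphisms, that is, those universally of finite cohomological dimension. Neeman
\cite{Ne} develops base change and the twisted inverse image in that setting. His
introduction records that a separated concentrated morphism of noetherian stacks
is tame, and points to $B(\Z/p)$ as a challenge for the theory. Hall and Priver
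\cite[\S3]{HP} prove coherent duality for proper tame morphisms. In the wild case,
Hall and Li \cite{HL} prove finiteness theorems for $Rf_*(K\otimes-)$ when $K$ is
relatively compact. Lau \cite[Prop 6.5]{La} proves finite generation of cohomology
for stacks of finite type over a noetherian ring that have a finite flat affine
cover. An adjoint can also be forced to exist by replacing the derived category
with the homotopy category of injectives, as in \cite{Kr}; we do not do this.

For $\XX=BG$ our duality is known in other language, by the work of Benson and
Carlson \cite{BC}, Greenlees \cite{Gr}, and Dwyer, Greenlees and Iyengar
\cite{DGI}; see \cite{BIKP} for finite group schemes. The use of a Koszul complex
on a system of parameters comes from \cite{BC}. The problem on a general stack is
to find parameters that work for all the stabilizers at once. We use Chern classes
of regular representations and the device of passing to powers, which go back to
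Venkov and Quillen \cite{Qu}. The compatibility of regular representations under
restriction is exploited in topology by L\"uck and Oliver \cite{LO} and Pardon
\cite{Pa}. We glue by Rydh's \'etale d\'evissage \cite{Ry}, and we compute the
dualizing complex by Verdier's diagonal argument \cite{Ve}.

\subsection{Existence for an arbitrary morphism}

\begin{ass}
Every stack is algebraic, quasi-compact and quasi-separated. Geometric points have
values in algebraically closed fields. We write $D(\XX)$ for the stable
$\infty$-category of complexes with quasicoherent cohomology. Pull-backs and
tensor products are derived. When $\XX$ has affine diagonal, $D^+(\XX)$ is the
category used in \cite{Ni}, by \cite[App C]{HNR}.
\end{ass}

We use the following standard facts.
\begin{itemize}
\item $D(\XX)$ is presentable and left complete \cite[App B]{HNR}.
\item On $D^+$ the functor $Rf_*$ commutes with flat base change and with
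uniformly bounded below direct sums \cite[Lem 1.2]{HR}.
\item If $f$ is representable, $Rf_*$ has finite cohomological dimension, commutes
with all direct sums and satisfies the projection formula \cite[\S2, Cor 4.12]{HR}.
\end{itemize}

Fix positive even integers $d_1,\dots,d_r$, with $r\ge0$. Let
$A=\Z[t_1,\dots,t_r]$ be the commutative dg ring with zero differential and $t_i$
in cohomological degree $d_i$. Let $D_A(\YY)$ be the $\infty$-category of
$A$-modules in $D(\YY)$. Boundedness conditions refer to the underlying complex.
For $M\in D_A(\YY)$ put $M/t=\Z\otimes_AM\in D(\YY)$. This is the iterated cone of
the $t_i$, so its formation commutes with $f^*$ and $Rf_*$. The right adjoint of
$M\mapsto M/t$ equips a complex with the \emph{trivial} action, through $A\to\Z$.

A module $N$ is \emph{complete} if $R\Hom_A(M,N)=0$ whenever $M/t=0$. The complete
modules form a presentable Bousfield localization $\widehat D_A(\YY)$ of
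$D_A(\YY)$, closed under limits. Localizing does not change $M/t$, so
\begin{equation}\label{eq:cons}
-/t\colon\widehat D_A(\YY)\to D(\YY)\quad\text{is conservative and preserves colimits.}
\end{equation}
For $r=0$ we have $\widehat D_A(\YY)=D(\YY)$.

\begin{lem}\label{lem:bound}
Let $N\in D_A^{\ge0}(\YY)$ and put $N_m=A/(t_1^m,\dots,t_r^m)\otimes_AN$.
\begin{enumerate}
\item The fibre of $N\to N_m$ lies in $D^{\ge2m}$, and $N_m$ is a finite extension
of trivial modules lying in $D^{\ge0}$.
\item If $M/t\in D^{\le c}(\YY)$, then $R\Hom_A(M,N)$ has no cohomology in degrees
$<-c$. In particular $N$ is complete.
\end{enumerate}
\end{lem}
\begin{proof}
By the Koszul resolution, the fibre is a finite extension of the modules
$N[|J|-1-m\sum_{i\in J}d_i]$ for $\emptyset\neq J\subseteq\{1,\dots,r\}$. These lie
in $D^{\ge2m}$. Taking $m=1$ gives $N/t\in D^{\ge0}$. Filtering
$A/(t_1^m,\dots,t_r^m)$ by degree shows that $N_m$ is a finite extension of trivial
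modules $(N/t)[-e]$ with $e\ge0$. This proves (1) and gives $N=\lim N_m$.

Statement (2) holds for a trivial module $N$, because then
$R\Hom_A(M,N)=R\Hom(M/t,N)$. It passes to extensions and limits.
\end{proof}

\begin{lem}\label{lem:nak}
Let $R$ be a noetherian ring and $M\in D^+_A(\Spec R)$. Then $H^*(M)$ is finite over
$R[t]=R[t_1,\dots,t_r]$ if and only if $H^*(M/t)$ is finite over $R$.
\end{lem}
\begin{proof}
Let $M'$ be the cone of $t_1$ on $M$. If $H^*(M)$ is finite over $R[t]$, so is
$H^*(M')$. The converse follows from the inclusion
$H^*(M)/t_1H^*(M)\subseteq H^*(M')$ and the graded Nakayama lemma. Repeat with the
other variables, and note that the $t_i$ act by zero on $H^*(M/t)$.
\end{proof}

Now let $f\colon\XX\to\YY$ be a morphism and let $\zeta=(\zeta_1,\dots,\zeta_r)$ with
$\zeta_i\in H^{d_i}(\XX,\OO_\XX)$. Since $\Z[t_i]$ is a free associative algebra, the
map $\zeta_i\colon\OO_\XX[-d_i]\to\OO_\XX$ makes $\OO_\XX$ a $\Z[t_i]$-module. The
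tensor product over $\OO_\XX$ of these $r$ modules is an $A$-module $\OO_\zeta$ with
underlying complex $\OO_\XX$. We set
\[
Rf_{\zeta*}F=Rf_*(\OO_\zeta\otimes F),\qquad
K_\zeta=\OO_\zeta/t=\bigotimes_i\cone(\zeta_i),\qquad
T_\zeta F=Rf_*(K_\zeta\otimes F).
\]
Thus $Rf_{\zeta*}F$ is the complex $Rf_*F$ with $t_i$ acting by cup product with
$\zeta_i$, and $(Rf_{\zeta*}F)/t=T_\zeta F$.

The module $\OO_\zeta\otimes F=\lim\OO_\zeta\otimes\tau^{\ge-m}F$ is complete by
Lemma \ref{lem:bound}. The functor $Rf_*$ preserves complete modules, because $f^*$
preserves the condition $M/t=0$. We therefore have a functor
$Rf_{\zeta*}\colon D(\XX)\to\widehat D_A(\YY)$.

\begin{defn}
The sequence $\zeta$ is a \emph{system of parameters} for $f$ if there is an integer
$c$ such that $T_\zeta F\in D^{\le c}(\YY)$ for every quasicoherent sheaf $F$.
\end{defn}

We do not require minimality: adding classes to a system of parameters gives
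another one.

\begin{thm}\label{thm:adj}
The functor $Rf_{\zeta*}\colon D^+(\XX)\to D^+_A(\YY)$ has a right adjoint if and
only if $\zeta$ is a system of parameters for $f$. In that case $T_\zeta$ preserves
colimits, and the adjoint is the restriction of a right adjoint
\[
f_\zeta^!\colon\widehat D_A(\YY)\to D(\XX)
\]
of $Rf_{\zeta*}$ on the unbounded derived category.
\end{thm}
\begin{proof}
Let $\zeta$ be a system of parameters and $F\in D(\XX)$. Since $K_\zeta$ is perfect,
$T_\zeta F=\lim T_\zeta\tau^{\ge-m}F$. The successive fibres of this tower are
$T_\zeta(\HH^{-m}F)[m]\in D^{\le c-m}$. Left completeness of $D(\YY)$ gives
\[
\HH^j(T_\zeta F)=\HH^j(T_\zeta\tau^{\ge j-c}F),
\]
as in \cite[Lem 4.5]{HR}. Hence $T_\zeta$ maps $D^{\le0}$ to $D^{\le c}$ and
preserves direct sums, so it preserves all colimits. By \eqref{eq:cons} the functor
$Rf_{\zeta*}\colon D(\XX)\to\widehat D_A(\YY)$ preserves colimits, and so it has a
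right adjoint $f^!_\zeta$ \cite[Cor 5.5.2.9]{HTT}. Let $N\in D_A^{\ge0}(\YY)$ and
$F\in D^{\le0}(\XX)$. By Lemma \ref{lem:bound} the complex
$R\Hom(F,f^!_\zeta N)=R\Hom_A(Rf_{\zeta*}F,N)$ lies in degrees $\ge-c$. Hence
$f_\zeta^!N\in D^{\ge-c}(\XX)$, and the adjunction restricts to $D^+$.

Conversely, suppose that there is an adjoint on $D^+$. Evaluating it on trivial
modules gives a right adjoint $S$ of $T_\zeta\colon D^+(\XX)\to D^+(\YY)$. If $\zeta$
is not a system of parameters, there are quasicoherent sheaves $F_m$ and integers
$i_m\to\infty$ with $\HH^{i_m}(T_\zeta F_m)\ne0$. Put
$E=\bigoplus_m\tau^{\ge0}(T_\zeta F_m[i_m])$. Then
$\Hom(F_m[i_m],SE)=\Hom(T_\zeta F_m[i_m],E)\neq0$ for all $m$. This contradicts
$SE\in D^+(\XX)$.
\end{proof}

\subsection{A criterion on the stabilizers}

The \emph{stabilizer of $f$} at a geometric point $x\colon\Spec k\to\XX$ is the
$k$-group scheme $G_x=\ker(\Aut(x)\to\Aut(f(x)))$. It comes with a representable
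morphism $BG_x\to\XX$, along which we restrict $\zeta$.

\begin{thm}\label{thm:crit}
Suppose that the diagonal of $f$ is quasi-finite and separated. The following are
equivalent:
\begin{enumerate}
\item $\zeta$ is a system of parameters for $f$;
\item $Rf_{\zeta*}\colon D(\XX)\to\widehat D_A(\YY)$ has a right adjoint;
\item for every geometric point $x\colon\Spec k\to\XX$, the ring $H^*(G_x,k)$ is a
finite $k[t]$-module, where $t_i$ acts by $\zeta_i$.
\end{enumerate}
\end{thm}

The proof needs some local structure. A stack $\WW$ is \emph{well-nigh affine} if
there is a finite locally free surjection $v\colon V\to\WW$ with $V$ an affine
scheme. Put $C=\Gamma(\WW,\OO_\WW)$. Then $V$ is integral over $C$, and
$\WW\to\Spec C$ is a homeomorphism which is bijective on isomorphism classes of
geometric points \cite[V 4.1]{SGA3}. We call $\WW$ \emph{local} if moreover $C$ is a
strictly henselian local ring. The \emph{localizations} of a well-nigh affine stack
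are its base changes to the strict henselizations of $C$.

The vector bundle $Q=(v_*\OO_V)^\vee$ satisfies $R\Hom(Q,F)=R\Gamma(V,v^*F)$. It is
therefore a projective generator of the category of quasicoherent sheaves on $\WW$.

\begin{lem}\label{lem:proj}
Let $\EE$ be a vector bundle on a well-nigh affine stack $\WW$. Suppose that at every
closed point the geometric fibre of $\EE$ is a projective representation of the
automorphism group scheme. Then $\EE$ is a direct summand of some $Q^{\oplus m}$.
\end{lem}
\begin{proof}
Choose a surjection $\phi\colon P=Q^{\oplus m}\to\EE$. The cokernel of
$\Hom(\EE,P)\to\End(\EE)$ is a $C$-module whose formation commutes with flat base
change. To show that it vanishes we may thus assume that $\WW$ is local.

Let $\ZZ\subseteq\WW$ be the residual gerbe at the closed point \cite[Thm B.2]{Ry}.
It is a closed substack and a gerbe over a field. By hypothesis $\phi|_\ZZ$ splits
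after an extension of that field, so it splits. Let $\bar e\in\End(P|_\ZZ)$ be an
idempotent whose image maps isomorphically onto $\EE|_\ZZ$. Since $P$ is
projective, $\bar e$ lifts to some $e\in\End(P)$.

The characteristic polynomial of $e$ has coefficients in $C$. So $C[e]$ is finite
over the henselian ring $C$, and is a finite product of local rings. Hence $\bar e$
lifts to an idempotent $e'\in C[e]$. The map of vector bundles $e'P\to\EE$ is an
isomorphism at the unique closed point, and therefore everywhere.
\end{proof}

If $\XX$ has quasi-finite separated diagonal, there is a representable separated
\'etale surjection $\UU\to\XX$ with $\UU$ well-nigh affine \cite[Thm 4.1]{HR2}. We
call such a morphism a \emph{chart}, and we recall the d\'evissage of \cite{Ry}
attached to it.

Let $\UU^{(m)}$ be the complement of the diagonals in the $m$-fold fibre product of
$\UU$ over $\XX$; it is open and closed. The stack
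$\WW_m=[\UU^{(m)}/S_m]$ parametrizes $m$-element subsets of the fibres of the chart,
and it is representable and \'etale over $\XX$. Let $\XX_m\subseteq\XX$ be its image
and let $\WW_m'\subseteq\WW_m$ be the preimage of $\XX_{m+1}$. Then $\XX_1=\XX$, and
$\XX_m=\emptyset$ for large $m$. We shall use two properties.
\begin{itemize}
\item[(D1)] Outside $\XX_{m+1}$, each geometric fibre of $\WW_m\to\XX_m$ is a single
point. So this morphism is an \'etale neighbourhood of $\XX_m\setminus\XX_{m+1}$, and
for $F\in D^+(\XX_m)$ there is a Mayer-Vietoris sequence
\[
\cdots\to H^i(\XX_m,F)\to H^i(\XX_{m+1},F)\oplus H^i(\WW_m,F)\to H^i(\WW'_m,F)\to\cdots.
\]
\item[(D2)] The stacks $\WW_m$ and $\WW_m'$ are finite unions of well-nigh affine open
substacks. Indeed, $\UU^{(m)}\to\UU$ is quasi-affine by Zariski's main theorem. So
both stacks have a finite locally free cover by a quasi-affine scheme, in which
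every orbit has an invariant affine neighbourhood \cite[V \S5]{SGA3}.
\end{itemize}

Call a perfect complex $K$ on a stack $\XX$ \emph{small} if there is $c$ with
$H^i(\XX,K\otimes F)=0$ for all $i>c$ and all quasicoherent sheaves $F$. Small
complexes are closed under shifts, cones and summands. By the projection formula
they are also closed under representable pull-back. The group algebra of a finite
group scheme $G$ over a field is self-injective. So if $\EE$ is a finite-dimensional
representation and $\EE^\vee$ is small on $BG$, then $\EE$ is projective.

\begin{prop}\label{prop:small}
Let $\XX$ have quasi-finite separated diagonal. A perfect complex $K$ on $\XX$ is
small if its restriction to $B\Aut(x)$ is small for every geometric point $x$.
\end{prop}
\begin{proof}
By (D1), (D2) and the Mayer-Vietoris sequence for open covers, we may assume that
$\XX$ is well-nigh affine. Let $K^\vee$ have Tor-amplitude in $[b',b]$ with $b'<b$.
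Choose a map $Q^{\oplus m}[-b]\to K^\vee$ that is surjective on $\HH^b$. Its cone has
Tor-amplitude in $[b',b-1]$. Since $Q^\vee$ is small, we may replace $K^\vee$ with
this cone. After finitely many steps and a shift, $K^\vee$ is a vector bundle $\EE$.
Its geometric fibres are projective by hypothesis. By Lemma \ref{lem:proj}, $K$ is a
summand of a finite sum of copies of $Q^\vee$, so it is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Theorem \ref{thm:adj} gives (1)$\Rightarrow$(2).

Assume (2). Then $T_\zeta$ preserves direct sums by \eqref{eq:cons}. Write
$i\colon BG_x\to\XX$ and $y=f\circ x$. The projection formula gives
\[
T_\zeta\circ Ri_*=Ry_*\circ R\Gamma(BG_x,i^*K_\zeta\otimes-).
\]
The functors $Ri_*$ and $Ry_*$ preserve direct sums. Moreover $Ry_*$ is conservative,
since every nonzero complex of vector spaces has a shift of $k$ as a summand. So
$R\Gamma(BG_x,i^*K_\zeta\otimes-)$ preserves direct sums. Apply it to
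$\bigoplus_{m\ge0}k[m]=\prod_{m\ge0}k[m]$. We find that the direct sum of the groups
$H^m(BG_x,i^*K_\zeta)$, $m\geq0$, equals their product, so almost all of them vanish.
Each is finite-dimensional, and Lemma \ref{lem:nak} gives (3).

Assume (3). Let $S$ be a simple representation of $G_x$. By the theorem of
Friedlander and Suslin \cite{FS}, $H^*(G_x,S)$ is finite over $H^*(G_x,k)$, hence over
$k[t]$. By Lemma \ref{lem:nak}, $H^*(BG_x,i^*K_\zeta\otimes S)$ is finite-dimensional.
There are finitely many simple representations, and every representation has a
finite filtration with semisimple quotients. So $i^*K_\zeta$ is small.

Choose a smooth surjection $Y\to\YY$ with $Y$ affine. The automorphism groups of
$\XX\times_\YY Y$ are the groups $G_x$, so $K_\zeta$ is small on this stack by
Proposition \ref{prop:small}. Flat base change gives (1).
\end{proof}

\subsection{Existence of systems of parameters}

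\begin{ass}
In this subsection $\XX$ has quasi-finite separated diagonal, and at no geometric
point $x$ of characteristic $p>0$ does $\Aut(x)$ contain $\alpha_p$. This holds for
Deligne-Mumford stacks with separated diagonal and for tame Artin stacks.
\end{ass}

A finite group scheme $G$ over an algebraically closed field $k$ of characteristic
$p$ contains no $\alpha_p$ if and only if its identity component $G^0$ is linearly
reductive \cite[IV \S3]{DG}. In that case $H^*(G,k)=H^*(G(k),k)$, through the
quotient $G\to G/G^0$.

Any morphism $f\colon\XX\to\YY$ has quasi-finite separated diagonal. Let $\rk f$ be the
largest $s$ such that $G_x(k)$ contains $(\Z/p)^s$ for some geometric point
$x\colon\Spec k\to\XX$ of characteristic $p>0$. If there is no such point, put
$\rk f=0$. The orders of the groups $\Aut(x)(k)$ are bounded by quasi-compactness, so
$\rk f$ is finite.

\begin{thm}\label{thm:main}
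Let $f\colon\XX\to\YY$ be any morphism with $\XX$ as above. Then $f$ has a system of
parameters of length $r$ if and only if $r\ge\rk f$. In particular there are $\rk f$
classes $\zeta_i$ for which both
\[
Rf_{\zeta*}\colon D^+(\XX)\to D^+_A(\YY)\qquad\text{and}\qquad
Rf_{\zeta*}\colon D(\XX)\to\widehat D_A(\YY)
\]
have right adjoints, and with fewer classes neither of them does.
\end{thm}

We first prove two lemmas and then construct the classes.

\begin{lem}\label{lem:local}
Let $\TT$ be a local stack, let $k$ be an algebraic closure of the residue field of
$C=\Gamma(\TT,\OO_\TT)$, and let $G$ be the automorphism group of the corresponding
$k$-point.
\begin{enumerate}
\item The \'etale fundamental group $\Pi_\TT$ of $\TT$ is $G(k)$.
\item A representable \'etale morphism to $\TT$ whose fibre over this $k$-point is a
single point has a section.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V_\bullet$ be the \v Cech nerve of $V\to\TT$. Each $V_j$ is integral over $C$. It
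has finitely many closed points, namely those over the closed point of $\TT$. So it
is a finite disjoint union of strictly henselian local schemes, and its components
correspond to its $k$-points over $C$.

By descent, finite \'etale covers of $\TT$ are finite sets with an action of the
groupoid $\pi_0(V_1)\rightrightarrows\pi_0(V_0)$. This is the groupoid of $k$-points of
$\TT$ over $C$, which is connected with group $G(k)$. This proves (1). In (2) there
is a unique section over $V_0$ and over $V_1$, and it descends.
\end{proof}

\begin{lem}\label{lem:tamechart}
There is a chart $\UU\to\XX$ such that all the automorphism groups of $\UU$ are
linearly reductive.
\end{lem}
\begin{proof}
If $\XX$ is Deligne-Mumford, take an affine \'etale atlas. In general, start with any
chart $\WW$. Let $\TT$ be its localization at a point $w$, and let $\TT'\to\TT$ be the
universal cover. It is finite by Lemma \ref{lem:local}, so $\TT'$ is well-nigh
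affine. The automorphism group at its closed point is $G^0$, which is linearly
reductive. By Lemma \ref{lem:proj}, $\OO_{\TT'}$ is a summand of some $Q^{\oplus m}$.

By a limit argument, the cover and the splitting are defined over an affine \'etale
neighbourhood of $w$ in $\Spec\Gamma(\WW,\OO_\WW)$. This gives an affine \'etale
morphism $\WW'\to\WW$, with $w$ in its image, such that $\OO_{\WW'}$ is small. Then the
trivial representation of each automorphism group of $\WW'$ is projective, so these
groups are linearly reductive. Let $\UU$ be the disjoint union of finitely many such
$\WW'$ that cover $\WW$.
\end{proof}

Fix such a chart. Choose an integer $\nu\ge2$ divisible by the orders of all the
groups $\Aut(x)(k)$, and by $m!$ whenever $\XX_m\ne\emptyset$. For a group $\Pi$ of order
dividing $\nu$, let $\rho_\Pi$ be the sum of $\nu/|\Pi|$ copies of its complex regular
representation. Let $\gamma\in\Z[c_1,\dots,c_\nu]$ be homogeneous of positive degree,
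where $\deg c_j=2j$. Evaluating it on the Chern classes of $\rho_\Pi$ gives a class
$\gamma(\Pi)\in H^*(\Pi,\Z)$. For a subgroup $\Pi'\subseteq\Pi$ we have
$\rho_\Pi|_{\Pi'}\cong\rho_{\Pi'}$, so
\begin{equation}\label{eq:res}
\gamma(\Pi)|_{\Pi'}=\gamma(\Pi').
\end{equation}

For a local stack $\TT$ representable over $\XX$, let $\gamma_\TT\in H^*(\TT,\OO_\TT)$ be
the pull-back of $\gamma(\Pi_\TT)$ along the morphism $\TT\to B\Pi_\TT$ given by the
universal cover. Let $\WW$ be representable over $\XX$. We say that
$\xi\in H^{\deg\gamma}(\WW,\OO_\WW)$ \emph{has type} $\gamma$ if $\tau^*\xi=\gamma_\TT$ for
every representable morphism $\tau\colon\TT\to\WW$ with $\TT$ local.

\begin{prop}\label{prop:glue}
For each $\gamma$ there are an integer $e\ge1$ and a class of type $\gamma^e$ on $\XX$.
\end{prop}
\begin{proof}
\emph{Step 1: a class of type $\gamma$ on $\WW_m$.} Let $\beta_m$ be the pull-back of
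$\gamma(S_m)$ along $\WW_m\to BS_m$. It is killed by $m!$, hence by $\nu$. Let
$\tau\colon\TT\to\WW_m$ be as above, and let $p\ge0$ be the characteristic of the closed
point of $\TT$. By Lemma \ref{lem:local} the morphism $\TT\to BS_m$ comes from a
homomorphism $\phi\colon\Pi_\TT\to S_m$. Its kernel embeds in an automorphism group of
$\UU^{(m)}$, hence in one of $\UU$. So the order of the kernel is invertible on $\TT$.

Let $P$ be a Sylow $p$-subgroup of $\Pi_\TT$, trivial if $p=0$. Then $\phi$ is injective
on $P$. By \eqref{eq:res} the classes $\phi^*\gamma(S_m)$ and $\gamma(\Pi_\TT)$ agree on
$P$. By transfer their difference is killed by $[\Pi_\TT:P]$, which is invertible on
$\TT$. Hence $\tau^*\beta_m=\gamma_\TT$.

\emph{Step 2: two classes of the same type on $\WW'_m$ differ by a nilpotent class.}
Let $\eta$ be the difference and let $\WW\subseteq\WW'_m$ be a well-nigh affine open. Then
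$\eta$ vanishes on every localization of $\WW$. The formation of the $C$-module
$H^*(\WW,\OO_\WW)$ commutes with flat base change, so $\eta|_\WW=0$. By (D2), $\WW'_m$ is
covered by finitely many such opens, say $l$ of them. Lifting $\eta$ to cohomology with
supports in the complement of each one and multiplying gives $\eta^l=0$.

\emph{Step 3: gluing.} We construct the class on $\XX_m$ by descending induction on
$m$. Suppose that $\xi$ has type $\gamma^e$ on $\XX_{m+1}$, and put $\beta=\beta_m^e$. On
$\WW'_m$ we have $\xi=\beta+\eta$ with $\eta^l=0$ and $\nu\beta=0$. These classes have even
degree, so they commute. Let $e'=\nu\cdot l!$. For $0<j<l$ the integer
$\binom{e'}{j}=\frac{e'}{j}\binom{e'-1}{j-1}$ is divisible by $\nu$, and $j<e'$. Therefore
$\xi^{e'}=\beta^{e'}$ on $\WW'_m$.

By (D1) there is a class on $\XX_m$ restricting to $\xi^{e'}$ on $\XX_{m+1}$ and to
$\beta^{e'}$ on $\WW_m$. Let $\TT\to\XX_m$ be representable with $\TT$ local. If the closed
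point maps to $\XX_{m+1}$, the morphism factors through $\XX_{m+1}$. Otherwise it lifts
to $\WW_m$ by Lemma \ref{lem:local}(2). So the new class has type $\gamma^{ee'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the following theorem of Quillen \cite{Qu}. Let $\Pi$ be a finite group and let
$k$ be algebraically closed of characteristic $p$. Let $V_\Pi$ be the affine variety of
the finitely generated ring $H^{\mathrm{ev}}(\Pi,k)$. Then $V_\Pi$ is the union of the
images of the $V_\Lambda$, for $\Lambda$ ranging over the elementary abelian
$p$-subgroups of $\Pi$, and its dimension is the largest rank of such a subgroup.

By Theorem \ref{thm:crit}(3), a system of parameters therefore has length at least
$\rk f$. If $\rk f=0$, every $G_x$ is linearly reductive and any sequence is a system of
parameters.

Let $r\ge\rk f\geq1$. Replacing $\nu$ with $\nu^r$, we may assume that $p^r$ divides $\nu$
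for every prime $p\mid\nu$. For $1\le i\le r$ put
\[
\gamma_i=\sum_{p\mid\nu}\epsilon_p\,\bigl(c_{\nu-\nu/p^i}\bigr)^{e_{p,i}}.
\]
Here $\epsilon_p$ is the product of the primes dividing $\nu$ other than $p$, and the
positive integers $e_{p,i}$ are chosen to make $\gamma_i$ homogeneous. Proposition
\ref{prop:glue} gives a class $\zeta_i$ on $\XX$ whose type is a power of $\gamma_i$.

We check condition (3) of Theorem \ref{thm:crit} at a geometric point $x$ of
characteristic $p$. Put $\Pi=G_x(k)$. We may assume that $p$ is a prime dividing $\nu$,
since otherwise $H^*(G_x,k)=k$. The stack $BG_x$ is local. So in
$H^*(G_x,k)=H^*(\Pi,k)$ the class $\zeta_i$ is a nonzero scalar times a power of
$c_{\nu-\nu/p^i}(\rho_\Pi)$. It is enough to show that these $r$ Chern classes have no
common zero on $V_\Pi$ other than the origin. By Quillen's theorem and \eqref{eq:res} we
may replace $\Pi$ with an elementary abelian group $\Lambda$ of rank at most $r$.

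Let $z\in V_\Lambda$ be different from the origin. The ring $H^*(\Lambda,k)$ is finite over
the subring generated by the first Chern classes of characters. So
$\chi\mapsto c_1(\chi)(z)$ is a nonzero homomorphism from the character group of $\Lambda$
to $k$. Its image has order $p^i$ for some $1\le i\le r$. The representation
$\rho_\Lambda$ is a sum of $\nu$ characters, all occurring with the same multiplicity.
Exactly $\nu-\nu/p^i$ of them have $c_1(\chi)(z)\neq0$. Hence
$c_{\nu-\nu/p^i}(\rho_\Lambda)(z)$ is the product of these nonzero values, and it does not
vanish.
\end{proof}

\begin{rem}
Suppose only that $f$ has quasi-finite separated diagonal and that the stabilizers of
$f$ contain no $\alpha_p$. Then the theorem applies after base change to an affine atlas
of $\YY$. We make no global claim in that generality.
\end{rem}

\section{Duality for proper morphisms}

\subsection{The twisted inverse image}

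On free modules, the functor $f^!_\zeta$ depends on $\zeta$ only through a shift. This
does not require properness.

\begin{lem}\label{lem:add}
Let $\zeta$ be a system of parameters for $f$. Add to it a class $\eta$ of positive even
degree $d$, with corresponding variable $s$. For $N\in D_A^+(\YY)$ there is a natural
isomorphism
\[
f^!_{(\zeta,\eta)}(A[s]\otimes_AN)\cong f^!_\zeta N[d-1].
\]
\end{lem}
\begin{proof}
Put $B=A[s]$ and $I=B[s^{-1}]/sB$. The functor $I\otimes_B-\colon D_B(\YY)\to D_A(\YY)$ has
right adjoint $N\mapsto R\Hom_A(I,N)$, with underlying complex $\prod_{m\ge0}N[-md]$. The
coefficient of $s^0$ is an $A$-linear map $I\to A$. It induces a $B$-linear map
$B\otimes_AN\to R\Hom_A(I,N)$, which is the canonical map from the sum of the $N[-md]$ to
their product. This is an isomorphism because $N$ is bounded below. So for every
$M\in D_B(\YY)$,
\[
R\Hom_B(M,B\otimes_AN)=R\Hom_A(I\otimes_BM,N).
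\]

Take $M=Rf_{(\zeta,\eta)*}F$, whose underlying $A$-module is $Rf_{\zeta*}F$. Since
$sB\cong B[-d]$, there is a triangle
\[
M[s^{-1}]\to I\otimes_BM\to M[1-d].
\]
The functor $T_\zeta$ preserves colimits. So $\Z\otimes_AM[s^{-1}]$ is $T_\zeta$ applied to
the colimit of $F\xrightarrow{\eta}F[d]\xrightarrow{\eta}\cdots$. This colimit is zero,
because $\eta$ vanishes on an affine atlas. As $N$ is complete,
$R\Hom_A(M[s^{-1}],N)=0$. Hence, naturally in $F$,
\[
R\Hom_B(M,B\otimes_AN)=R\Hom_A(Rf_{\zeta*}F,N)[d-1].\qedhere
\]
\end{proof}

\begin{defn}
If $f$ has a system of parameters $\zeta$, put $a=\sum_i(d_i-1)$ and
\[
f^!E=f^!_\zeta(A\otimes E)[-a],\qquad E\in D^+(\YY).
\]
We call $f^!\OO_\YY$ the \emph{dualizing complex} of $f$.
\end{defn}

\begin{prop}\label{prop:indep}
Up to isomorphism, $f^!$ does not depend on $\zeta$. If $f_*$ has finite cohomological
dimension, $f^!$ is the right adjoint of $Rf_*$. If $h\colon\ZZ\to\XX$ is representable,
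then $fh$ has a system of parameters and $(fh)^!\cong h^!f^!$.
\end{prop}
\begin{proof}
For the first claim, compare two systems with their concatenation using Lemma
\ref{lem:add}. For the second, take the empty system. For the third, the projection
formula gives $R(fh)_{h^*\zeta\,*}=Rf_{\zeta*}Rh_*$. So $h^*\zeta$ is a system of
parameters, and we pass to right adjoints.
\end{proof}

\subsection{Finiteness and flat base change}

\begin{ass}
For the rest of this section all stacks are noetherian, $f\colon\XX\to\YY$ is proper with
finite diagonal, and $\zeta$ is a system of parameters for $f$. By Theorem \ref{thm:main}
this includes every proper morphism whose source is a Deligne-Mumford stack with
separated diagonal.
\end{ass}

\begin{prop}\label{prop:fin}
If $F$ is coherent, then $T_\zeta F$ is bounded with coherent cohomology, and
$\bigoplus_iR^if_*F$ is an $\OO_\YY[t]$-module of finite type.
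\end{prop}
\begin{proof}
Higher direct images of coherent sheaves under proper morphisms are coherent
\cite[Thm 1.2]{Ol}, and $T_\zeta F$ is bounded by assumption. Apply Lemma \ref{lem:nak} on
an affine atlas of $\YY$.
\end{proof}

\begin{cor}
Let $\XX$ be a proper Deligne-Mumford stack over a noetherian ring $R$, with structure
morphism $f$. Then $H^*(\XX,\OO_\XX)$ is a finitely generated $R$-algebra, and $H^*(\XX,F)$
is a finite module over it for every coherent $F$. If $R$ is a field and $\XX$ is
nonempty, the Krull dimension of this algebra is $\rk f$.
\end{cor}
\begin{proof}
Theorem \ref{thm:main} and Proposition \ref{prop:fin} give finite generation and the
upper bound on the dimension. They also show that a homogeneous Noether normalization
of $H^{\mathrm{ev}}(\XX,\OO_\XX)$ satisfies condition (3) of Theorem \ref{thm:crit}, since
the $\zeta_i$ are integral over it. So it has at least $\rk f$ generators.
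\end{proof}

\begin{thm}\label{thm:bc}
Let $g\colon\YY'\to\YY$ be flat, not necessarily representable. Let $f'$ and $g'$ be the
projections from $\XX'=\XX\times_\YY\YY'$ to $\YY'$ and $\XX$. For $N\in D_A^+(\YY)$ the base
change map
\[
g'^*f^!_\zeta N\to f'^{\,!}_{\zeta}g^*N
\]
is an isomorphism. In particular $g'^*f^!\cong f'^{\,!}g^*$ on $D^+(\YY)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:crit} the pull-back of $\zeta$ is a system of parameters for $f'$. The
base change map is obtained by adjunction from the isomorphism
$Rf'_{\zeta*}g'^*\cong g^*Rf_{\zeta*}$ on $D^+$.

Suppose first that $\YY=\Spec R$ and $\YY'=\Spec R'$. Let $F$ be coherent on $\XX$ and put
$M=Rf_{\zeta*}F$. For $E\in D^+(\XX)$ we have
$R\Hom(g'^*F,g'^*E)=R\Hom(F,E)\otimes_RR'$. So $R\Hom(g'^*F,-)$ turns the base change map
into the natural map
\begin{equation}\label{eq:bc}
R\Hom_{R[t]}(M,N)\otimes_RR'\to R\Hom_{R'[t]}(g^*M,g^*N).
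\end{equation}
By Proposition \ref{prop:fin}, $M/t$ is bounded with coherent cohomology. Hence
\eqref{eq:bc} is an isomorphism for bounded below trivial modules, and so for the
modules $N_m$ of Lemma \ref{lem:bound}. By the same lemma, in any fixed degree neither
side changes when $N$ is replaced with $N_m$ for large $m$. So \eqref{eq:bc} is an
isomorphism.

Let $E'$ be the cone of the base change map. We have shown that
$R\Hom(F,g'_*E')=0$ for all coherent $F$. The complex $g'_*E'$ is bounded below, and if it
were nonzero its lowest cohomology sheaf would have a nonzero coherent subsheaf. So
$g'_*E'=0$. Since $g'$ is affine, $E'=0$.

Next let $Y_0\to\YY$ be an affine smooth atlas. Extend it to a semisimplicial smooth
hypercover $Y_\bullet$ by affine schemes. By descent,
\[
D^+(\XX)=\lim D^+(\XX\times_\YY Y_\bullet),\qquad D_A^+(\YY)=\lim D^+_A(Y_\bullet),
\]
and $Rf_{\zeta*}$ is the limit of the push-forwards over the $Y_j$. By the affine case
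their right adjoints commute with the transition functors. Hence the limit of these
adjoints is $f^!_\zeta$ \cite[Cor 4.7.4.18]{HA}. This proves the theorem for $Y_0\to\YY$.

In general, choose an affine smooth atlas $Y_0'$ of $\YY'\times_\YY Y_0$. The theorem holds
for $Y_0\to\YY$, for $Y'_0\to Y_0$ and for $Y'_0\to\YY'$. Base change maps compose, and the
last of these morphisms is faithfully flat. So the theorem holds for $g$.
\end{proof}

\subsection{Duality for smooth morphisms}

We recall the classical computation for finite morphisms.

\begin{lem}\label{lem:fli}
Let $h\colon\ZZ\to\WW$ be finite and of finite Tor-dimension. Then
$h^!E\cong h^*E\otimes h^!\OO_\WW$. If $h$ is also unramified and a local complete
intersection of codimension $n$, with conormal bundle $\mathcal N$, then
$h^!\OO_\WW\cong\det\mathcal N^\vee[-n]$.
\end{lem}
\begin{proof}
The complex $h_*\OO_\ZZ$ is perfect, so $h_*h^!E=(h_*\OO_\ZZ)^\vee\otimes E$. As $h_*$ is
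conservative, this gives the first claim and shows that $h^!$ commutes with flat base
change. In the second case, smooth locally on $\WW$ the morphism $h$ is a disjoint union
of regular closed immersions of schemes. There $h^!\OO_\WW[n]$ is a sheaf, and it is
identified with $\det\mathcal N^\vee$ by the fundamental local isomorphism
\cite[III 7.2]{RD}. This isomorphism of sheaves is canonical and compatible with flat
base change, so it descends.
\end{proof}

\begin{thm}\label{thm:smooth}
If $f$ is smooth, then $f^!\OO_\YY$ is invertible and $f^!E\cong f^*E\otimes f^!\OO_\YY$ for
$E\in D^+(\YY)$. If moreover $f$ is Deligne-Mumford of relative dimension $n$, then
$f^!\OO_\YY\cong\omega_{\XX/\YY}[n]$, where $\omega_{\XX/\YY}=\det\Omega_{\XX/\YY}$.
\end{thm}
\begin{proof}
Let $p_1,p_2\colon\XX\times_\YY\XX\to\XX$ be the projections and let $\Delta$ be the diagonal.
It is finite. It is also a local complete intersection, being a morphism between
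smooth $\XX$-stacks. Proposition \ref{prop:indep}, Theorem \ref{thm:bc} for $g=f$, and
Lemma \ref{lem:fli} give in turn
\[
f^*E\cong\Delta^!p_1^!f^*E\cong\Delta^!p_2^*f^!E\cong f^!E\otimes\Delta^!\OO .
\]
Taking $E=\OO_\YY$ shows that $f^!\OO_\YY$ is inverse to $\Delta^!\OO$, and the formula for
$f^!E$ follows. If $f$ is Deligne-Mumford, $\Delta$ is unramified with conormal bundle
$\Omega_{\XX/\YY}$. So $\Delta^!\OO\cong\omega_{\XX/\YY}^{\vee}[-n]$.
\end{proof}

\begin{thm}[Wild Serre duality]\label{thm:serre}
Let $f\colon\XX\to\Spec R$ be a smooth proper Deligne-Mumford stack of relative dimension
$n$ over a noetherian ring. It has a system of parameters of length $\rk f$. For every
system of parameters there is an $R[t]$-linear trace
$R\Gamma(\XX,\omega_\XX)[n+a]\to R[t]$ which induces, for all $F\in D(\XX)$, an isomorphism
\[
R\Hom_\XX(F,\omega_\XX)[n+a]\xrightarrow{\ \sim\ }R\Hom_{R[t]}\bigl(R\Gamma(\XX,F),R[t]\bigr).
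\]
\end{thm}
\begin{proof}
The first claim is Theorem \ref{thm:main}. Theorem \ref{thm:smooth} gives
$f_\zeta^!(R[t])\cong\omega_\XX[n+a]$. The trace is the counit of the adjunction.
\end{proof}

On a singular stack, the dualizing complex is still the classical one on \'etale charts.

\begin{prop}
Let $\YY=Y$ be an affine scheme and let $u\colon U\to\XX$ be \'etale, with $U$ an affine
scheme. For $E\in D^+(Y)$, the complex $u^*f^!E$ is the classical twisted inverse image of
$E$ along $fu\colon U\to Y$.
\end{prop}
\begin{proof}
Choose a closed immersion $j\colon U\to\mathbb A^m_Y$. Take $g\colon\mathbb A^m_Y\to Y$ in
Theorem \ref{thm:bc}, and put $i=(u,j)\colon U\to\mathbb A^m_\XX$. The morphism $i$ is
finite, because $f'i=j$ and $f'$ has finite diagonal. It is also the composition of a
section of $\mathbb A^m_U\to U$ with an \'etale morphism. So Lemma \ref{lem:fli} applies,
with trivial conormal bundle, and
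\[
u^*f^!E\cong i^!g'^*f^!E[m]\cong i^!f'^{\,!}g^*E[m]\cong j^!g^*E[m].
\]
The last complex is the classical twisted inverse image \cite[III \S8]{RD}.
\end{proof}

\section{Applications and computations}

\subsection{Classical Serre duality and Poincar\'e series}

Let $\XX$ be a smooth proper Deligne-Mumford stack of pure dimension $n$ over a field
$k$, and let $F$ be a coherent sheaf. Fix a system of parameters of length $r=\rk f$ and put
\[
P(q)=\sum_i\dim H^i(\XX,F)\,q^i,\qquad P'(q)=\sum_i\dim\Ext^i(F,\omega_\XX)\,q^i .
\]
For $\XX=BG$ and $F=\OO_\XX$, the last assertion below is the functional equation of
\cite{BC}.

\begin{thm}
The series $P$ and $P'$ are rational functions with a pole of the same order $s$ at
$q=1$, where $0\le s\le r$.
\begin{enumerate}
\item One has $\Ext^{n-i}(F,\omega_\XX)\cong H^i(\XX,F)^\vee$ for all $i\in\Z$ if and only if
$s=0$, that is, if and only if $H^i(\XX,F)=0$ for $i\gg0$. In that case $H^i(\XX,F)=0$ for
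all $i>n$.
\item If $s>0$, every pole in $\mathbb C^\times$ of
\[
P'(q)-(-1)^sq^{n-s}P(1/q)
\]
has order less than $s$. This difference is zero if $H^*(\XX,F)$ is a Cohen-Macaulay
$k[t]$-module.
\end{enumerate}
\end{thm}
\begin{proof}
Put $H=H^*(\XX,F)$ and $E^j=\Ext^j_{k[t]}(H,k[t])$. By Proposition \ref{prop:fin} these are
finite graded $k[t]$-modules. Theorem \ref{thm:serre} gives a spectral sequence with
$k[t]$-linear differentials, concentrated in $0\le j\le r$:
\[
E_2^{j,m}=(E^j)_m\Longrightarrow\Ext^{j+m+n+a}(F,\omega_\XX).
\]
We may assume $H\neq0$. Let $s$ be its Krull dimension, which is the order of the pole of
$P$ at $1$. Over the polynomial ring $k[t]$ we have $E^j=0$ for $j<r-s$,
$\dim E^{r-s}=s$, and $\dim E^j<s$ for $j>r-s$. If $H$ is Cohen-Macaulay, only $E^{r-s}$ is
nonzero.

If $s=0$, then $E^r$ is the graded dual of $H$, with $(H^i)^\vee$ in degree
$-i-\sum_j d_j=-i-a-r$. This gives the isomorphism in (1). Conversely, that isomorphism
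forces $H^i=0$ for $i>n$.

Let $s>0$ and let $P_j$ be the Hilbert series of $E^j$. A finite graded free resolution of
$H$ gives
\[
\sum_j(-1)^jP_j(q)=(-1)^rq^{-a-r}P(1/q).
\]
We compute modulo integral combinations of Hilbert series of finite graded modules of
dimension less than $s$. The poles of such series in $\mathbb C^\times$ have order less
than $s$. The displayed identity becomes $P_{r-s}(q)\equiv(-1)^sq^{-a-r}P(1/q)$, and the
spectral sequence gives $P'(q)\equiv q^{n+a+r-s}P_{r-s}(q)$. Both are equalities if $H$ is
Cohen-Macaulay. This proves (2) and the claim about the pole of $P'$.
\end{proof}

\begin{ex}\textbf{(Elliptic curves over the integers)}
Let $\XX=\overline{\mathcal M}_{1,1}$ over $\Z$, with Hodge bundle $\lambda$, so that
$\omega_\XX\cong\lambda^{-10}$. This stack is wild at $2$ and $3$. Its automorphism groups are
finite groups of units in division algebras, so their abelian subgroups are cyclic and
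$\rk f=1$. Hence a single class, of some even degree $d$, serves at all primes. Every
$H^*(\XX,\lambda^j)$ is a finite $\Z[t]$-module, and
\[
R\Gamma(\XX,\lambda^{-10-j})[d]\cong R\Hom_{\Z[t]}\bigl(R\Gamma(\XX,\lambda^j),\Z[t]\bigr)
\qquad\text{for all }j\in\Z .
\]
\end{ex}

\subsection{A smooth proper stack without duality}

One would like Theorem \ref{thm:main} to hold for all separated stacks with affine
diagonal, perhaps with a more complicated ring of operators. This is false.

\begin{thm}\label{thm:alpha}
Let $k$ be an algebraically closed field of characteristic $p$ which is not algebraic
over $\mathbb F_p$. There is a smooth proper $k$-stack $\XX$ with finite diagonal, with
automorphism group $\alpha_p$ at every geometric point, and with the following property.
Let $B$ be any dg $k$-algebra, and let $\Phi\colon D^+(\XX)\to D^+(B)$ be a functor whose
composition with the forgetful functor is $R\Gamma(\XX,-)$. Then $\Phi$ has no right adjoint.
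\end{thm}
\begin{proof}
By the assumption on $k$, there is an elliptic curve $C$ with a line bundle $L$ of degree
zero and infinite order. Let $\alpha_L$ be the kernel of the relative Frobenius on the total
space of $L$, and let $\pi\colon\XX=B_C\alpha_L\to C$. The stack $\XX$ is proper with finite
diagonal. It is smooth because $C\to\XX$ is finite and faithfully flat.

The group algebra of $\alpha_p$ is $k[u]/(u^p)$. Its periodic resolution shows that
$H^m(\alpha_p,k)$ is one-dimensional. For the grading by degree in the coordinate of
$\alpha_p$ it has weight $w_m$, where $w_{2i}=pi$ and $w_{2i+1}=pi+1$. The coordinate ring of
$\alpha_L$ is $\bigoplus_{0\le j<p}L^{-j}$, so
\[
R^m\pi_*\OO_\XX\cong L^{-w_m}.
\]

Put $F_m=\pi^*L^{w_m}$. The integers $w_m$ are distinct, and $H^*(C,L^j)=0$ for $j\neq0$. The
Leray spectral sequence therefore gives $H^i(\XX,F_m)=H^{i-m}(C,\OO_C)$. So $\Phi(F_m[m])$
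is nonzero and has cohomology only in degrees $0$ and $1$. Hence
$N=\bigoplus_{m\ge0}\Phi(F_m[m])$ belongs to $D^+(B)$. A right adjoint $\Psi$ would satisfy
\[
\Hom(F_m[m],\Psi N)=\Hom_B(\Phi(F_m[m]),N)\neq0\qquad\text{for all }m\ge0 .
\]
This is impossible, since $\Psi N$ is bounded below.
\end{proof}

\end{document}
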